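\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathcal T_g}
\newcommand{\X}{\mathcal X_n}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Null directions of the energy on Teichm\"uller space]{Null directions of the energy on Teichm\"uller space: analytic fibres, exact codimension, and a sharp rank threshold}
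\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be an irreducible rank $n\ge2$ representation of a surface group of genus $g\ge3$. To\v si\'c identified the kernel of the Levi form of its energy with the kernel of the derivative of the map obtained by multiplying the Higgs field by $i$. We prove that the fibres of this real-analytic map are complex analytic, and we determine exactly which scalars can replace $i$. For almost every $\rho$ we compute the kernel at every point of Teichm\"uller space. On each Riemann surface, strict plurisubharmonicity fails in codimension exactly $n^2-1$. The energy of almost every $\rho$ is strictly plurisubharmonic on all of Teichm\"uller space if and only if $n^2\ge 3g-1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge3$, $\T$ is its Teichm\"uller space, and $n\ge2$. Let $\X$ be the complex manifold of conjugacy classes of irreducible representations $\pi_1\Sigma\to\mathrm{GL}_n(\C)$. ``Almost every'' refers to the Lebesgue measure class on $\X$.

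For $S\in\T$, non-abelian Hodge theory identifies $\X$ with the moduli space $\M(S)$ of stable Higgs bundles of rank $n$ and degree $0$. Let $(E,\phi)$ correspond to $\rho$. For $\lambda\in\C^*$, let $R_\rho^\lambda(S)\in\X$ correspond to $(E,\lambda\phi)$. This defines a real-analytic map
\[ R^\lambda_\rho:\T\to\X. \]
Let $\E_\rho(S)$ be the energy of the $\rho$-equivariant harmonic map from the universal cover of $S$ to $\mathrm{GL}_n(\C)/\mathrm U(n)$. Toledo \cite{Tol} proved that $\E_\rho$ is plurisubharmonic. Let $\K_\rho(S)\subset T_S\T$ be the kernel of its Levi form.

\subsection*{Previous results}
The main theorem of To\v si\'c \cite[Theorem 1.1]{To} is
\begin{equation}\label{eq:tosic}
\K_\rho(S)=\ker d_SR^{i}_\rho .
\end{equation}
He also showed that $\K_\rho(S)=0$ when the spectral curve is smooth \cite[Theorem 1.2]{To}. This places the non-strict locus inside a hypersurface of $\M(S)$. In rank one he computed $\K_\rho$ and showed that it integrates to complex submanifolds \cite[Proposition 1.3]{To}. For $\mathrm{SL}_2$ the kernel is governed by the zeros of $\phi$; see \cite{Hi1,BHH}.

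Collier, Toulisse and Wentworth \cite{CTW} computed the Levi form for all complex semisimple groups. They showed that $\dim\K_\rho(S)$ defines a complex-analytic stratification of the joint moduli space, with $\{\K=0\}$ open and dense, and raised the question of which strata a given $\rho$ can meet. Related descriptions of the kernel are due to Hitchin \cite{Hi2} and Hu--Sun--Zuo \cite{HSZ}. Strict plurisubharmonicity on all of $\T$ is known for Hitchin representations \cite{Sl} and for Cayley components \cite[Theorem D]{CTW}. These representations lie in real forms, so they have measure zero.

Hu, Sun, Yang and Zuo \cite{HSYZ} extended \eqref{eq:tosic} from $i$ to all $\lambda\ne\pm1$ of modulus one: $R^\lambda_\rho$ is locally constant on a complex subvariety exactly when that subvariety is tangent to $\K_\rho$. Such subvarieties are studied further in \cite{HShZ}. Kerz asked whether $R_\rho^\lambda$ is constant on them for all $\lambda\in\C^*$; this is left open in \cite{HSYZ} for $n\ge2$. Finally, Simpson \cite[Theorem 12.1]{Si2} proved that the locus where $\rho$ underlies a variation of Hodge structure is complex analytic.

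\subsection*{New results}
The first theorem is a global form of \eqref{eq:tosic}. It assumes nothing about the rank of $\K_\rho$. Complex analyticity, which is a hypothesis on the subvariety in \cite{HSYZ,HShZ}, is here the conclusion. It extends the analyticity statements of To\v si\'c and Simpson to every irreducible surface group representation.

\begin{mainthm}\label{A}
Let $\rho\in\X$, $|\lambda|=1$ and $\lambda\ne\pm1$. Every fibre of $R^\lambda_\rho$ is a closed complex-analytic subset of $\T$. Two points lie in the same connected component of a fibre if and only if they are joined by a piecewise $C^1$ path tangent to $\K_\rho$. In particular, these components do not depend on $\lambda$.
\end{mainthm}

The second theorem settles \eqref{eq:tosic} for the whole $\C^*$-action.

\begin{mainthm}\label{B}
The identity $\K_\rho=\ker dR^\lambda_\rho$ holds for all $\rho\in\X$ if and only if $|\lambda|=1$ and $\lambda\neq\pm1$. Moreover, there are $\rho$, $S$ and $\mu\in\K_\rho(S)$ such that $dR^\lambda_\rho(\mu)\ne0$ for every $\lambda$ with $|\lambda|\ne1$.
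\end{mainthm}

The new part is the case $|\lambda|\ne1$. It shows that the first-order form of Kerz's question has a negative answer. It does not settle the question itself, which assumes tangency along a whole subvariety.

Next we compute both sides of \eqref{eq:tosic}. Write $K$ for the canonical bundle of $S$, so that $T_S^*\T=H^0(K^2)$, and $\phi_0$ for the trace-free part of $\phi$.

\begin{mainthm}\label{C}
For almost every $\rho\in\X$ the following holds at \emph{every} $S\in\T$. The field $\phi_0$ is not identically zero and, if $Z$ is its divisor of zeros, then
\[
\K_\rho(S)=\ker d_SR^i_\rho=\bigl(\tr\phi\cdot H^0(K)+H^0(K^2(-Z))\bigr)^\perp .
\]
\end{mainthm}

The last two theorems are sharp forms of To\v si\'c's generic strictness theorem.

\begin{mainthm}\label{D}
For every $S\in\T$, the locus $\{\K_\rho(S)\ne0\}$ is a closed algebraic subset of $\M(S)$ of complex codimension exactly $n^2-1$.
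\end{mainthm}

\begin{mainthm}\label{E}
\begin{enumerate}
\item If $n^2\ge3g-1$, then for almost every $\rho\in\X$ the function $\E_\rho$ is strictly plurisubharmonic on all of $\T$, and $R^i_\rho$ is an immersion.
\item If $n^2\le 3g-2$, then both properties fail for every $\rho$ in a nonempty open subset of $\X$.
\end{enumerate}
\end{mainthm}

\subsection*{Tools and conventions}
Besides \eqref{eq:tosic}, we use To\v si\'c's criterion \cite[Theorem 1.6]{To}. The class of a Beltrami differential $\mu$ lies in $\K_\rho(S)$ if and only if
\begin{equation}\label{eq:crit}
\mu\phi=\db\xi,\qquad[\phi,\xi]=0
\end{equation}
for some smooth section $\xi$ of $\End E$.

We also use the standard dependence of harmonic metrics on parameters. For irreducible flat bundles, and for stable Higgs bundles, the normalised harmonic metric varies smoothly in smooth families and real-analytically in real-analytic families. The complex structure of the surface may vary too. This follows from the implicit function theorem; see \cite[Theorem 4.7]{To}, \cite[Theorem 4.23]{CTW} and the appendix on real analyticity in \cite{HSYZ}.

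The complex structure defined by $\mu$ has $(1,0)$-forms spanned by $dz+\mu\,d\bar z$.

\section{The fibres are complex analytic}\label{sec:fibres}

Fix $\rho$ and $\lambda$ with $|\lambda|=1$, $\lambda\neq\pm1$. Write $R=R^\lambda_\rho$.

\begin{proposition}\label{prop:disc}
We have $\ker dR=\K_\rho$. Let $\gamma:\Delta\to\T$ be a holomorphic disc, and take a holomorphic chart of $\X$ centred at $R(\gamma(0))$. Then either $R\circ\gamma$ is constant near $0$, or
\[ R(\gamma(s))=s^mA+\bar s^{\,m}A'+O(|s|^{m+1}) \]
for some $m\ge1$ and some $\C$-linearly independent vectors $A,A'$.
\end{proposition}

\begin{proof}
After shrinking $\Delta$, represent $\gamma$ by smooth Beltrami differentials $\mu(s)$ on $\gamma(0)$ depending holomorphically on $s$. The forms $\vartheta=dz+\mu(s)d\bar z$ and $ds$ span the $(1,0)$-forms of a complex structure on $\Sigma\times\Delta$. Pull back the flat bundle of $\rho$ and give it the fibrewise harmonic metric. The flat connection is $\nabla+\Phi+\Phi^*$, with $\nabla=\partial+\db$ unitary and $\Phi$ of type $(1,0)$. Flatness gives
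\[ F_\nabla=-(\Phi+\Phi^*)^2,\qquad \partial\Phi=\db\Phi^*=0,\qquad \partial\Phi^*=-\db\Phi . \]
Put $\DD=\nabla+\lambda\Phi+\bar\lambda\Phi^*$ and $\DD''=\db+\lambda\Phi$. Let $G=(\DD'')^2$ be the pseudocurvature, as in \cite[\S1]{Si1}. The identities above give
\begin{equation}\label{eq:G}
G=\lambda^2\Phi^2+\lambda\,\db\Phi-(\Phi^*)^2,\qquad \DD^2=(1-\bar\lambda^2)\,G .
\end{equation}
Since $\lambda^2\ne1$, we have two Bianchi identities, $\DD G=0$ and $\DD''G=0$. Let $D,D''$ be the restrictions of $\DD,\DD''$ to a fibre. Then $D$ is flat with monodromy $R(\gamma(s))$.

\emph{The derivative of $R$.} The form $G$ restricts to zero on each fibre, so
\[ G=ds\wedge\alpha+d\bar s\wedge\alpha'+c\,ds\wedge d\bar s, \]
where $\alpha,\alpha'$ are combinations of $\vartheta,\bar\vartheta$. Write $\Phi^2=P\,ds\wedge\vartheta$, and let $Q$ be the coefficient of $ds\wedge\bar\vartheta$ in $\db\Phi$. We have $(\Phi^*)^2=-P^*d\bar s\wedge\bar\vartheta$ and $(\db\Phi)^*=-\db\Phi$. Hence
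\begin{equation}\label{eq:alpha}
\alpha=\lambda^2P\vartheta+\lambda Q\bar\vartheta,\qquad
\alpha'=-\lambda Q^*\vartheta+P^*\bar\vartheta .
\end{equation}
So $\alpha$ and $\alpha'$ are pointwise orthogonal and have equal norms.

The components of the Bianchi identities with two fibre directions say that $\alpha,\alpha'$ are closed under both $D$ and $D''$. By the K\"ahler identities \cite[\S2]{Si1}, they are therefore harmonic. Harmonic forms inject into $H^1(\Sigma,\End E,D)=T_{R(\gamma(s))}\X$, and they are orthogonal to the image of $D''$.

The derivative of the monodromy in a base direction is represented by the contraction of $\DD^2$ with that direction. Thus
\begin{equation}\label{eq:dR}
d(R\circ\gamma)(w\partial_s+\bar w\partial_{\bar s})=(1-\bar\lambda^2)\,[w\alpha+\bar w\alpha'] .
\end{equation}
For $w\neq0$ this vanishes exactly when $P=Q=0$ on the fibre. That condition does not involve $\lambda$, so \eqref{eq:tosic} gives $\ker dR=\K_\rho$.

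\emph{The leading term.} Regard $\alpha(s)$ as a real-analytic family of forms on $\Sigma$. If it vanishes identically, $R\circ\gamma$ is constant. Otherwise $\alpha=\alpha_k+O(|s|^{k+1})$ in $C^1(\Sigma)$, where $\alpha_k\ne0$ is a homogeneous polynomial of degree $k$ in $s,\bar s$. Taking leading terms in $D\alpha=D''\alpha=0$ shows that the coefficients of $\alpha_k$ are harmonic on the central fibre.

Now consider the terms containing $ds\wedge d\bar s$ in
\[ 0=\DD''G=-ds\wedge\DD''\alpha-d\bar s\wedge\DD''\alpha'+ds\wedge d\bar s\wedge\DD''c . \]
The operator $\DD''$ differentiates coefficients only in $(0,1)$ directions. So the $ds$-component of $\DD''\alpha'$ involves no derivative of $\alpha'$. As $|\alpha'|=|\alpha|$, we get the pointwise estimate
\[ \partial_{\bar s}\alpha=D''c+O(|\alpha|). \]
Let $H_s$ be the harmonic projection on the fibre over $s$. It depends smoothly on $s$, since its rank is constant, and it kills $D''c$. Hence $H_s\partial_{\bar s}\alpha_k=O(|s|^k)$. Since $H_s=H_0+O(|s|)$ and $H_0$ fixes the coefficients of $\alpha_k$, we get $\partial_{\bar s}\alpha_k=O(|s|^k)$. By homogeneity, $\partial_{\bar s}\alpha_k=0$.

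Thus $\alpha_k=s^ka$. By \eqref{eq:alpha}, the leading term of $\alpha'$ is $\bar s^ka'$, where $a,a'$ are nonzero orthogonal harmonic forms. Integrating \eqref{eq:dR} gives the expansion, with $m=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We compare a fibre with its Segre variety, a device familiar from \cite{DF}. Take holomorphic coordinates $\tau$ centred at a point $S$, and a chart centred at $R(S)$. Write $R(\tau)=F(\tau,\bar\tau)$ with $F$ holomorphic near $(0,0)$, and put
\[ Y=\{\tau:F(\tau,\bar\tau)=0\},\qquad Y'=\{\tau:F(\tau,0)=0\}. \]
The set $Y'$ is complex analytic. We claim that $Y$ and $Y'$ have the same germ at $0$.

If not, the curve selection lemma \cite{Lo} gives a real-analytic arc $\gamma$ with $\gamma(0)=0$ such that, for small $s>0$, the point $\gamma(s)$ lies in exactly one of $Y,Y'$. Extend $\gamma$ to a holomorphic disc. The terms free of $\bar s$ in the Taylor series of $R(\gamma(s))$ sum to $F(\gamma(s),0)$.

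In the first case of Proposition \ref{prop:disc}, the disc therefore lies in both $Y$ and $Y'$. In the second case $F(\gamma(s),0)=s^mA+O(|s|^{m+1})$, so for small $s\neq0$ the point $\gamma(s)$ lies in neither. This contradiction proves the claim.

Since $\ker dR=\K_\rho$, a piecewise $C^1$ path is tangent to $\K_\rho$ exactly when it lies in a fibre. Any two points of a connected analytic set are joined within it by a piecewise analytic path. This gives the remaining assertions.
\end{proof}

\section{Scalars off the unit circle}

\begin{lemma}\label{lem:var}
For small real $t$, let $S_t$ be the surface defined by $t\mu$. Let $(E_t,\phi_t)$ be a smooth family of stable degree $0$ Higgs bundles on $S_t$, on a fixed smooth bundle. Let $\nabla_t$ be the Chern connections of the harmonic metrics. Suppose that \eqref{eq:crit} holds at $t=0$, and that the monodromy has zero derivative in $\X$ at $t=0$. Then
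\[ \dot\nabla^{0,1}\equiv[\phi^*,\xi]\quad\text{modulo $\db$-exact forms}, \]
where the type is taken on $S_0$.
\end{lemma}

\begin{proof}
We follow \cite[Proposition 4.6]{To}. A gauge transformation $1+tA$ changes $\dot\nabla$ by $\nabla A$, which does not affect the claim. So we may assume that the metric is constant and that the flat connections satisfy $\dot D=DV$ with $V$ Hermitian. Then
\[ \dot\nabla=[\phi+\phi^*,V],\qquad \dot\phi=\partial V+\mu\phi-\bar\mu\phi^* . \]
Differentiating $d_{\nabla_t}\phi_t=0$ gives
\begin{equation}\label{eq:jac}
d_\nabla(\partial V+\mu\phi-\bar\mu\phi^*)+[\phi,[\phi^*,V]]=0 .
\end{equation}
This determines $V$ up to a scalar, because the kernel of the Jacobi operator consists of scalars \cite[Corollary 4.5]{To}.

We check that $V=\xi+\xi^*$ is a solution. By \eqref{eq:crit}, $\bar\mu\phi^*=\partial\xi^*$ and $[\phi^*,\xi^*]=0$. The first term of \eqref{eq:jac} is then
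\[ d_\nabla\nabla\xi=-[[\phi,\phi^*],\xi]=-[\phi,[\phi^*,\xi]], \]
which cancels the second. Hence $\dot\nabla^{0,1}=[\phi^*,\xi]$.
\end{proof}

Suppose that $\phi(p)=0$. Take a coordinate $z$ centred at $p$ and a cutoff function $\chi$ equal to $1$ near $p$. Put $v=\chi z^{-1}\partial_z$, and let $\mu_p=\db v$, extended by zero at $p$. This is the Schiffer variation at $p$. Its class is nonzero, since it pairs with quadratic differentials by evaluation at $p$, up to a nonzero constant. The section $\xi=\phi(v)$ is smooth and solves \eqref{eq:crit}. Thus
\begin{equation}\label{eq:schiffer}
\phi(p)=0\quad\Longrightarrow\quad 0\ne\mu_p\in\K_\rho(S).
\end{equation}

\begin{lemma}\label{lem:obs}
Suppose that $E=\cO^{\oplus n}$ and $\phi(p)=0$. Let $\nabla,\nabla'$ be the Chern connections of the harmonic metrics of $(E,\phi)$ and $(E,\lambda\phi)$. If $dR^\lambda_\rho(\mu_p)=0$, then $\beta=\nabla'-\nabla$ vanishes at $p$.
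\end{lemma}

\begin{proof}
Let $(E_t,\phi_t)$ correspond to $\rho$ on $S_t$, with $\mu=\mu_p$. Lemma \ref{lem:var} applies to both $(E_t,\phi_t)$ and $(E_t,\lambda\phi_t)$. The form $\beta_t=\nabla'_t-\nabla_t$ has type $(1,0)$ on $S_t$, so $\dot\beta^{0,1}=\mu_p\beta$. Writing $\dagger$ for the adjoint in the second metric, we obtain
\[ \mu_p\beta-[\,|\lambda|^2\phi^\dagger-\phi^*,\phi(v)]=\db A \]
for some smooth $A$. Subtracting the two Hitchin equations gives
\[ \partial_{\bar z}\beta_z=[\phi_z,|\lambda|^2\phi_z^\dagger-\phi_z^*]. \]
So $\db A=\db(\beta(v))$ away from $p$. Hence $\beta(v)-A$ is a matrix of meromorphic functions with at most one simple pole, at $p$, and with residue $\beta_z(p)$. Since $g>0$, this residue is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{prop:disc} gives the ``if'' part. The maps $R_\rho^{1}$ and $R_\rho^{-1}$ are constant, with values $\rho$ and its conjugate dual. Since $\K_\rho(S)=0$ generically, the identity fails for $\lambda=\pm1$. It remains to give the example.

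Let $S$ be the curve $y^2=1-x^{2g+2}$, let $p=(0,1)$, and put
\[ E=\cO^{\oplus2},\qquad \phi=\begin{pmatrix}0&a\\ b&0\end{pmatrix},\qquad
a=x(1+x)\frac{dx}y,\quad b=x(1-x)\frac{dx}y . \]
The forms $a,b$ are holomorphic because $g\ge3$, and they vanish at $p$. A line subbundle of nonnegative degree is spanned by a constant vector $(c_1,c_2)$. It is invariant only if $ac_2^2=bc_1^2$, which is impossible. So $(E,\phi)$ is stable.

The matrix $\diag(1,-1)$ conjugates $\phi$ to $-\phi$. By uniqueness, the harmonic metric of $(E,\lambda\phi)$ is therefore $\diag(e^{u_r},e^{-u_r})$, where $r=|\lambda|$. Here $u_r$ is the unique solution of
\[ \partial_z\partial_{\bar z}u_r=r^2W_r,\qquad W_r=e^{2u_r}|a|^2-e^{-2u_r}|b|^2 . \]
By uniqueness again, $u_r$ is invariant under $y\mapsto-y$ and changes sign under $(x,y)\mapsto(-\bar x,\bar y)$. So $u_r$ vanishes on the boundary of the connected domain $\Omega=\{\re x>0\}\subset S$.

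Put $w=u_r+\frac12\log|a/b|$, so that $W_r=2|ab|\sinh 2w$. The function $w$ vanishes on $\partial\Omega$ and tends to $+\infty$ at $x=1$. Elsewhere in $\Omega$ we have $ab\neq0$ and $\partial_z\partial_{\bar z}w=r^2W_r$. So $w$ has no negative minimum. Hence $W_r\ge0$ on $\Omega$, and $W_r>0$ at $x=1$.

For $r<r'$ put $d=u_r-u_{r'}$. Then $W_r-W_{r'}=cd$ with $c\ge0$ smooth, and
\[ \partial_z\partial_{\bar z}d-r^2c\,d=-(r'^2-r^2)W_{r'}\le0\quad\text{on }\Omega. \]
The right side is not identically zero. The strong maximum principle gives $d>0$ on $\Omega$, and Hopf's boundary lemma gives $\partial_z d(p)\ne0$. So $\beta(p)\ne0$ whenever $|\lambda|\ne1$. By \eqref{eq:schiffer} and Lemma \ref{lem:obs}, the vector $\mu_p$ is the required example for $n=2$.

The monodromy is Zariski dense in $\mathrm{SL}_2(\C)$. Otherwise, being irreducible, it would be finite or normalise a torus. The harmonic map would then have image in a geodesic, giving $[\phi,\phi^*]=0$ and contradicting $W_1\not\equiv0$. So $\Sym^{n-1}(E,\phi)$ is stable. Its bundle is trivial, its Higgs field vanishes at $p$, and its harmonic metrics are the induced ones. Lemma \ref{lem:obs} therefore gives the example in rank $n$.
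\end{proof}

\section{Null directions and the genus of the spectral curve}

In this section $(E,\phi)$ is any rank $n$ Higgs bundle on $S$, of any degree. Let $T=K^{-1}$, and let $\z\subset\End E$ be the kernel of $\operatorname{ad}\phi$. It is a subbundle and a sheaf of algebras. View $\phi$ as a map $T\to\z$ and put
\[ \K(E,\phi)=\ker\bigl(H^1(T)\to H^1(\z)\bigr). \]
By \eqref{eq:crit}, this equals $\K_\rho(S)$ when $(E,\phi)$ corresponds to $\rho$.

A class $\mu\in H^1(T)$ defines an extension
\begin{equation}\label{eq:ext}
0\to T\to V\to\cO\to0,
\end{equation}
and $\mu\in\K(E,\phi)$ exactly when $\phi$ extends to a map $V\to\z$. This point of view is close to \cite{KM} and to the absolute lifting of \cite{HShZ}.

Suppose that $\phi_0\ne0$, with zero divisor $Z$. The saturation of $\cO+\phi(T)$ in $\z$ is $\cO\oplus T(Z)$. So $\K(E,\phi)$ contains
\[ \K_0(E,\phi):=\ker\bigl(H^1(T)\to H^1(\cO\oplus T(Z))\bigr)
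=\bigl(\tr\phi\cdot H^0(K)+H^0(K^2(-Z))\bigr)^\perp, \]
where the equality is Serre duality. If $n=2$, then $\z$ has rank two and $\K=\K_0$.

Put $N_n=n^2(g-1)+1$. This is the arithmetic genus of a spectral curve and the dimension of the Hitchin base $B_n=\bigoplus_{i=1}^nH^0(K^i)$. Also $\dim\M(S)=2N_n$. For an integral spectral curve $Y$ with normalisation $\widetilde Y$, put $\delta(Y)=N_n-g(\widetilde Y)$. The next estimate is proved in the style of Castelnuovo's genus bound.

\begin{proposition}\label{prop:delta}
If the spectral curve $Y$ is integral and $\K\ne\K_0$, then $n\ge3$ and
\[ \delta(Y)\ \ge\ \min\Bigl\{\frac{(g-1)(n^2-1)}2,\ g\binom n2\Bigr\}\ \ge\ \max\{n^2-1,\ 3g-1\}. \]
\end{proposition}

\begin{proof}
The generic fibre of $\z$ is the field $\C(Y)$, which has degree $n$ over $k=\C(S)$ and is generated by $\phi$. As a coherent subalgebra, $\z$ lies in the direct image of $\cO_{\widetilde Y}$, with torsion quotient. Comparing Euler characteristics gives
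\begin{equation}\label{eq:delta}
\delta(Y)\ge n(n-1)(g-1)+\deg\z .
\end{equation}
Take $\mu\in\K\setminus\K_0$ and an extension $V\to\z$ of $\phi$. Its image does not lie in $\cO\oplus T(Z)$. So $\cO\oplus V\to\z$ is injective, and $n\ge3$. The second inequality of the proposition is immediate from $n,g\ge3$. For the first we distinguish two cases.

\emph{Case 1: $V$ is semistable.} Let $F_i\subset\z$ be the image of $\bigoplus_{l\le i}\Sym^lV$ under multiplication, and let $r_i$ be the rank of $F_i/F_{i-1}$. This sheaf is a quotient of the semistable bundle $\Sym^iV$, of slope $-i(g-1)$. So its degree is at least $-i(g-1)r_i$.

We have $r_0=1$ and $r_1=2$. Since $\phi$ generates $\C(Y)$, we also have $r_i\ge1$ until $F_i$ reaches rank $n$. Hence $\sum ir_i\le\binom{n-1}2+1$, and \eqref{eq:delta} gives
\[ \delta(Y)\ge(g-1)\frac{n^2+n-4}2\ge\frac{(g-1)(n^2-1)}2 . \]

\emph{Case 2: $V$ is unstable.} Let $M\subset V$ be the destabilising line subbundle, with quotient $M'$. Write $\deg M=-d$, so $d\le g-2$ and $\deg M'=-(2g-2-d)$. Since $\deg M>\deg T$, the map $M\to\cO$ from \eqref{eq:ext} is nonzero. Hence $d\ge0$.

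Let $\psi,\eta\in\C(Y)$ be the images of a local frame of $V$ whose first vector spans $M$. Put $e=[k(\psi):k]$ and $f=n/e$. Injectivity of $\cO\oplus V\to\z$ gives $e\ge2$. Since $k(\psi,\eta)=\C(Y)$, the monomials $\psi^i\eta^l$ with $0\le i<e$ and $0\le l<f$ form a $k$-basis.

A change of frame $(\psi,\eta)\mapsto(a\psi,b\eta+c\psi)$ acts on this basis by a block triangular matrix of determinant $a^{n(e-1)/2}b^{n(f-1)/2}$. So the wedge product of the monomials defines a nonzero map
\[ M^{\otimes n(e-1)/2}\otimes M'^{\otimes n(f-1)/2}\to\det\z . \]
Therefore
\[ -\deg\z\le\frac n2\bigl[(e-1)d+(f-1)(2g-2-d)\bigr]. \]
If $f=1$, then \eqref{eq:delta} gives $\delta(Y)\ge(2g-2-d)\binom n2\ge g\binom n2$.

If $f\ge2$, note that the bracket is affine in $d$. Its values at $d=0$ and $d=g-1$ are $2(f-1)(g-1)$ and $(e+f-2)(g-1)$. Both are at most $(n-2)(g-1)$. So \eqref{eq:delta} gives $\delta(Y)\ge(g-1)n^2/2$.
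\end{proof}

\section{Dimension counts}

We use three standard facts.

\begin{enumerate}
\item[(H1)] On the stack of rank $n$ Higgs bundles, the fibres of the Hitchin map have dimension at most $N_n-1$. For the nilpotent cone this is \cite{La}, and the general case follows by scaling $\phi$ and semicontinuity. So the stack has dimension at most $2N_n-1$. Also, a constructible subset of $B_n$ of codimension $c$ has preimage of codimension at least $c$ in $\M(S)$.

\item[(H2)] Let $L$ be a line bundle. The $L$-valued Higgs bundles of given degree with a given integral spectral curve are stable. They form the compactified Jacobian of that curve \cite{BNR}, which has dimension $n(g-1)+1+\binom n2\deg L$ \cite{AIK}.

\item[(H3)] The integral spectral curves with $\delta\ge c$ form a subset of codimension at least $c$ in $B_n$.
\end{enumerate}

Fact (H3) is Ng\^o's $\delta$-regularity, and we recall the argument. Over a smooth dense open subset of a component of this set, the normalisations form a smooth family. A tangent vector gives a section of the normal sheaf of $\widetilde Y\to T^*S$. The symplectic form of $T^*S$ turns this section into a holomorphic $1$-form on $\widetilde Y$. Away from the discriminant, this form is the variation of the eigenvalues, so it determines the tangent vector. The component thus has dimension at most $g(\widetilde Y)\le N_n-c$.

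\begin{proof}[Proof of Theorem \ref{D}]
The space $H^1(\z)$ injects into $T_{(E,\phi)}\M(S)$, the first hypercohomology of $\operatorname{ad}\phi$. So our locus is the degeneracy locus of the bundle map $H^1(T)\otimes\cO\to T\M(S)$, $\mu\mapsto[\mu\phi]$. In particular it is closed and algebraic. We divide it according to the factorisation of the characteristic polynomial.

\emph{Step 1: integral spectral curve.} We show that in every degree, the Higgs bundles with integral spectral curve and $\K\ne0$ form a set of dimension exactly $2N_n-n^2+1$.

Those with $\K\ne\K_0$ have at most this dimension, by Proposition \ref{prop:delta}, (H2) and (H3). Now suppose $\K_0\ne0$, so that $Z\neq0$. If $Z$ is a single reduced point $p$, then $H^0(K^2(-p))$ is a hyperplane containing $\tr\phi\cdot H^0(K)$. Since $K$ has no base points, $\tr\phi(p)=0$. So either $\phi$ has a zero, or $\deg Z\ge2$.

Fields vanishing at $p$ are $L$-valued fields for $L=K(-p)$. Here $h^0(L^i)=h^0(K^i)-i$ for all $i\ge1$. Integral spectral curves exist: take $y^n=q$, where $q$ is a section of the base point free bundle $L^n$ with simple zeros. By (H2), these Higgs bundles form a set of dimension
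\[ N_n-\tbinom{n+1}2+N_n-\tbinom n2=2N_n-n^2 . \]
A nonzero field has finitely many zeros, so letting $p$ vary gives dimension exactly $2N_n-n^2+1$. All these Higgs bundles have $\K_0\neq0$.

If $\deg Z\ge2$, choose an effective divisor $Z'\le Z$ of degree two. Then $\phi_0$ is $L$-valued for $L=K(-Z')$. For $i\ge2$ we have $h^0(L^i)=h^0(K^i)-2i$, except that it may be larger by one when $(g,i)=(3,2)$. Counting $Z'$, the characteristic polynomial and the compactified Jacobian gives dimension at most
\[ 2+\bigl(N_n-n(n+1)+3\bigr)+\bigl(N_n-n(n-1)\bigr)=2N_n-2n^2+5\le2N_n-n^2+1 . \]

\emph{Step 2: every irreducible factor has degree at most $n/2$.} Let $n_i$ be the degrees of the distinct factors. The function $t\mapsto t(g-1)+1/t$ increases for $t\ge1$. So such polynomials form a set of dimension at most
\[ \sum N_{n_i}\le n\Bigl(\frac{n(g-1)}2+\frac2n\Bigr)=\frac{n^2(g-1)}2+2 . \]
By (H1), the codimension in $\M(S)$ is at least $n^2(g-1)/2-1\ge n^2-1$.

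\emph{Step 3: an irreducible factor $P$ has degree $a$ with $n/2<a<n$.} This factor has multiplicity one, and $a\ge2$. Put $b=n-a$, $E_1=\ker P(\phi)$ and $E_2=E/E_1$. The rank $a$ subbundle $E_1$ is preserved by $\z$, so $\K(E,\phi)\subset\K(E_1,\phi|_{E_1})$.

By Step 1, the Higgs bundle $E_1$ varies in a stack of dimension at most $2N_a-a^2$. By (H1), $E_2$ varies in a stack of dimension at most $2N_b-1$. Their characteristic polynomials are coprime, so the differential
\[ \mathcal Hom(E_2,E_1)\to\mathcal Hom(E_2,E_1)\otimes K \]
is injective, with torsion cokernel of length $2ab(g-1)$. This length is the dimension of the space of Higgs extensions.

Adding one to pass from the stack to $\M(S)$, we get dimension at most $2N_a+2N_b-a^2+2ab(g-1)$. The codimension is therefore at least
\[ a^2+2ab(g-1)-2\ge a^2+4ab-2\ge n^2-1 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} and Theorem \ref{E}(1)]
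Let $W\subset\T\times\X$ be semianalytic. Suppose that each slice $W_S\subset\M(S)$ is constructible of complex codimension at least $3g-2$. Then
\[ \dim_\R W\le(6g-6)+\dim_\R\X-(6g-4)<\dim_\R\X . \]
As $W$ is a countable union of submanifolds, its projection to $\X$ has measure zero.

For Theorem \ref{E}(1), let $W$ be the zero set of the determinant of the Levi form. By Theorem \ref{D} its slices have codimension $n^2-1\ge3g-2$. The statement about $R_\rho^i$ then follows from \eqref{eq:tosic}.

For Theorem \ref{C} with $n\ge3$, let $W$ be the set where the spectral curve is either not integral or has $\delta\ge3g-1$. This is a constructible condition on the curve and the characteristic polynomial. The latter depends real-analytically on $(S,\rho)$, so $W$ is semianalytic. Products of polynomials of degrees $a$ and $b=n-a$ have codimension in $B_n$ at least
\[ N_n-N_a-N_b=2ab(g-1)-1\ge4g-5\ge3g-2 . \]
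With (H1) and (H3), this gives the required bound on the slices. Outside $W$ we have $\phi_0\neq0$, and $\K=\K_0$ by Proposition \ref{prop:delta}.

For $n=2$ we have $\K=\K_0$ whenever $\phi_0\ne0$. If $\phi_0=0$ for some $S$, then $\rho$ is projectively unitary. Such representations have measure zero.
\end{proof}

\section{Open sets of non-strict representations}

We prove Theorem \ref{E}(2), so assume $n^2\le3g-2$. By \eqref{eq:schiffer}, it suffices to find an open set of representations each of whose Higgs fields has a zero on some $S$.

We work near a unitary representation and near a rational nodal curve, where the question reduces to linear algebra. The limit is of the Kirchhoff type used for real-normalised differentials in \cite{GKN}.

Let $\gl=\mathfrak{gl}_n(\C)$, and let $\p$ be the space of Hermitian matrices. Write $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/2i$. Given $u_1,\dots,u_g\in\mathrm U(n)$ and distinct points $x_1,y_1,\dots,x_g,y_g\in\C$, put $U_j=\operatorname{Ad}u_j$ and
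\[ \mathcal C=\Bigl\{r\in\gl^g:\sum_j(1-U_j)r_j=0\Bigr\},\qquad m(x,y,r)=\sum_j(x_j-y_jU_j)r_j . \]

\begin{lemma}\label{lem:lin}
There are such $u_j,x_j,y_j$, with the $u_j$ acting irreducibly on $\C^n$, and $r\in\gl^g$, such that:
\begin{enumerate}
\item[(i)] $\sum_j(x_j-y_jU_j)(1-U_j^{-1})=0$;
\item[(ii)] $r\in\mathcal C$ and $m(x,y,r)=0$;
\item[(iii)] the $3g$ matrices $r_j,\ U_jr_j,\ (x_j-y_jU_j)r_j^*$ span $\gl$ over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1=u_2$ be diagonal, with eigenvalues whose squares are distinct. Write $U=U_1$. Put $(x_1,y_1)=(1,\kappa)$ and $(x_2,y_2)=(-1,-\kappa)$, where $\kappa\notin\R$ is small. For $j\ge3$, put $(x_j,y_j)=(j,-j)$ and let $u_j=1-2e_je_j^*$ be the reflection along a unit vector $e_j$. Take $e_3$ proportional to $(1,\dots,1)$.

Then $u_1$ and $u_3$ already act irreducibly. Condition (i) holds because its first two terms cancel and $U_j^2=1$ for $j\ge3$.

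For $j\ge3$ write $r_j=a_j+b_j$, with $a_j,b_j$ in the $+1$ and $-1$ eigenspaces $\gl_j^+,\gl_j^-$ of $U_j$. Put $\sigma=r_1+r_2$ and $\tau=r_1-r_2$. Condition (ii) becomes
\begin{equation}\label{eq:constraints}
(1-U)\sigma=-2\sum_{j\ge3}b_j,\qquad(1-\kappa U)\tau=-2\sum_{j\ge3}j\,a_j .
\end{equation}
The span in (iii) is the span of
\[ \sigma,\ U\sigma,\ (1-\kappa U)\sigma^*,\quad \tau,\ U\tau,\ (1-\kappa U)\tau^*,\quad a_j,\ a_j^*,\ b_j\ \ (j\ge3). \]
We show by induction on $k\ge3$ that, using only indices $j\le k$, we can solve \eqref{eq:constraints} with a span of dimension at least $\min(3k-2,n^2)$. The case $k=g$ is the lemma.

\emph{The case $k=3$.} Here $a_3^*$ is a nonzero multiple of $(1-\bar\kappa U)\tau^*$. Since $\kappa\ne\bar\kappa$, the span contains
\begin{equation}\label{eq:seven}
\sigma,\quad(1-\kappa U)\sigma^*,\quad b_3,\quad\tau,\quad U\tau,\quad\tau^*,\quad U\tau^* .
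\end{equation}
Take distinct numbers $\zeta_1,\dots,\zeta_n$ with sum zero, and let $b_3=(\zeta_l-\zeta_{l'})_{l,l'}\in\gl_3^-$. Its diagonal is zero, so $-2b_3=(1-U)\sigma_0$ for some $\sigma_0$. Put $\sigma=\sigma_0+t(E_{11}+iE_{22})$ with $t>0$, where the $E_{ll'}$ are the matrix units.

Let $\pi_2,\pi_3\in\gl_3^+$ be the permutation matrices of $(12)$ and $(13)$, with $\pi_3=0$ if $n=2$. Put
\[ a_3=-\tfrac16(\pi_2+i\pi_3),\qquad\tau=(1-\kappa U)^{-1}(\pi_2+i\pi_3). \]
Then \eqref{eq:constraints} holds. Divide the first two matrices in \eqref{eq:seven} by $t$, and let $t\to\infty$ and $\kappa\to0$. The limits have the same span as
\[ E_{11},\ E_{22},\ b_3,\ \pi_2,\ U\pi_2,\ \pi_3,\ U\pi_3 . \]
Modulo diagonal matrices, $\pi_l$ and $U\pi_l$ span $E_{1l}$ and $E_{l1}$ for $l\le n$, by the choice of eigenvalues. So for $n=2$ the limits span $\gl$. For $n\ge3$ they are independent, because the $(2,3)$ entry of $b_3$ is nonzero. The same holds for large $t$ and small $\kappa$, which we now fix.

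\emph{The induction step.} Let $F$ be the span obtained from the indices $j\le k$, and let $c$ be its codimension. If $c=0$, take $r_{k+1}=0$ and any $e_{k+1}$. Otherwise $n\ge3$. We look for a reflection, with eigenspaces $\gl^\pm$, and for $h,h'\in\gl^+\cap\p$ and $b\in\gl^-$ that span $\min(c,3)$ dimensions modulo $F$.

The matrices $ww^*$ span $\gl$. So two of them, $w_1w_1^*$ and $w_2w_2^*$, span $\min(c,2)$ dimensions modulo $F$. Both lie in $\gl^+$ for a reflection along a vector $e\perp w_1,w_2$. This suffices if $c\le2$.

Suppose $c\ge3$, and let $I^\pm$ be the images of $\gl^\pm$ in $\gl/F$. We have just seen that $\dim I^+\ge2$ for some $e$. As $e$ varies, the spaces $\gl^-$ span $\mathfrak{sl}_n$, so $I^-\ne0$ for some $e$. Each condition fails only on a proper real-analytic subset of the unit sphere, so both hold for a general $e$.

Since $I^++I^-=\gl/F$, we can choose $b\in\gl^-$ with nonzero image, lying outside $I^+$ if $\dim I^+=2$. Then $I^+$ has dimension at least two modulo $b$. As $\gl^+$ is spanned by Hermitian matrices, suitable $h,h'$ exist.

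Put $r_{k+1}=\varepsilon(h+ih'+b)$. The operator $1-\kappa U$ is invertible, and irreducibility gives $(1-U)\gl+\gl_3^-=\mathfrak{sl}_n\ni b$. So \eqref{eq:constraints} can be restored by changing $\sigma,\tau,b_3$ by $O(\varepsilon)$. For small $\varepsilon>0$ the new span has dimension at least $\dim F+\min(c,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Fix the data of Lemma \ref{lem:lin}, and let $(x,y)$ vary near its given value.

\emph{Step 1: plumbing.} For small $q\in\C^g$, form a curve $C$ from $\mathbb P^1$ by plumbing neighbourhoods of $x_j$ and $y_j$ with the relation $(z-x_j)(z'-y_j)=q_j$. Glue the trivial rank $n$ bundle from $x_j$ to $y_j$ by $u_j$. This gives a flat unitary bundle $E_0$ on the whole family. On the smooth fibres its monodromy is an irreducible representation $\rho_0$.

At $q=0$, the $\End E_0$-valued sections of the dualising sheaf are
\[ \sum_j\Bigl(\frac{r_j}{z-x_j}-\frac{U_jr_j}{z-y_j}\Bigr)dz,\qquad r\in\mathcal C . \]
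The value of this form at $\infty$, in the frame $dz/z^2$, is $m(x,y,r)$.

We have $h^0(\End E_0)=1$ at $q=0$, and hence for small $q$. By duality and Grauert's theorem, the spaces $H^0(\omega_C\otimes\End E_0)$ form a holomorphic vector bundle. Integration around the $x_j$, divided by $2\pi i$, maps this bundle to $\mathcal C$. This map is an isomorphism at $q=0$, hence nearby. So we obtain forms $\varphi=\varphi(x,y,q,r)$ with periods $2\pi ir_j$, holomorphic in all parameters.

\emph{Step 2: periods.} Put $q_j=e^{-\ell t_j}$, with $\ell$ large and $t_j\in\C$ near $1$. For fixed $\ell$, this is a family of smooth genus $g$ curves over a polydisc in $(x,y,t)$. Mark it continuously, with base point $\infty$.

The fundamental group is generated by loops $A_j$ around $x_j$ and loops $B_j$ crossing the $j$-th neck from $x_j$ to $y_j$. Transport values to the start of each loop. Then
\[ \int_{A_j}\varphi=2\pi ir_j,\qquad\int_{B_j}\varphi=-\ell t_jr_j+f_j(x,y,q,r), \]
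where $f_j$ is holomorphic, also at $q=0$. To see this, write $\varphi$ on the neck $\zeta\zeta'=q_j$ as a power series in $\zeta,\zeta'$ times $d\zeta/\zeta$, and integrate term by term.

Consider the class of $\re\varphi$ in $H^1(\Sigma,\p)$, with coefficients twisted by $\rho_0$. The coboundaries have zero $A$-periods and $B$-periods $((U_j^{-1}-1)H)_j$ with $H\in\p$. These vectors form the orthogonal complement of $\mathcal C_\R=\mathcal C\cap\p^g$ in $\p^g$. Let $\Pi$ be the orthogonal projection onto $\mathcal C_\R$, and write $t\cdot r=(t_jr_j)_j$. Then $[\re\varphi]$ is determined by the first two components of
\[ \Lambda_\ell(x,y,t,r)=\bigl(\im r,\ \Pi\re(t\cdot r-f/\ell),\ \varphi(\infty)\bigr)\in\mathcal C_\R\times\mathcal C_\R\times\gl . \]
As $\ell\to\infty$, this map converges locally in $C^1$ to
\[ \Lambda_\infty(x,y,t,r)=\bigl(\im r,\ \Pi\re(t\cdot r),\ m(x,y,r)\bigr). \]

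\emph{Step 3: transversality.} We claim that $\Lambda_\infty$ is a submersion at the point given by Lemma \ref{lem:lin} and $t=(1,\dots,1)$. The $r$-derivative of the first two components is an isomorphism. The kernel of their full derivative is given by $\dot r=-\Pi\re(\dot t\cdot r)$, with $\dot x,\dot y,\dot t$ arbitrary.

By (i), the linear map $m(x,y,\cdot)$ vanishes on $\ker\Pi$. So on this kernel the derivative of the third component is
\[ \sum_j\Bigl(\dot x_jr_j-\dot y_jU_jr_j-\tfrac12(x_j-y_jU_j)\bigl(\dot t_jr_j+\overline{\dot t_j}\,r_j^*\bigr)\Bigr). \]
By (iii) this is onto $\gl$, which proves the claim.

By (ii), the third component vanishes at our point. So for large $\ell$ there is a nearby point where $\varphi(\infty)=0$ and $\Lambda_\ell$ is a submersion. Fix such an $\ell$, and let $c=[\re\varphi]$ at that point.

By Hodge theory, each curve of the family carries a unique holomorphic $\End E_0$-valued form $\varphi_c$ with $[\re\varphi_c]=c$. The level set of the first two components of $\Lambda_\ell$ is locally a graph over $(x,y,t)$, and $\varphi=\varphi_c$ on it. Hence the map
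\[ (x,y,t)\longmapsto\varphi_c(\infty)\in\gl \]
has a transverse zero.

\emph{Step 4: passing to representations.} Since $\X$ is smooth at $\rho_0$, there is a smooth path of flat connections $D_\varepsilon$ starting at the unitary connection $D_0$, with $[\dot D]=2c$. The corresponding Higgs fields depend smoothly on $(\varepsilon,x,y,t)$ and vanish at $\varepsilon=0$. Write them as $\varepsilon\psi_\varepsilon$, with $\psi_\varepsilon$ smooth in all parameters.

The form $\psi_0$ is holomorphic. Moreover $\psi_0+\psi_0^*$ differs from the Hermitian part of $\dot D$ by a $D_0$-exact term, which comes from the variation of the metric. So $[\re\psi_0]=c$, and $\psi_0=\varphi_c$.

Transverse zeros persist under $C^1$-small perturbations. So for a small $\varepsilon\neq0$, the value at $\infty$ of the Higgs field of $D_\varepsilon$ has a transverse zero as a function of $(x,y,t)$. This zero persists for every $\rho$ near the monodromy of $D_\varepsilon$. By \eqref{eq:schiffer}, each such $\rho$ has $\K_\rho(S)\ne0$ for some $S$. By \eqref{eq:tosic}, $R^i_\rho$ is not an immersion there.
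\end{proof}

\end{document}
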